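\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\bbR{\mathbb R}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cZ{\mathcal Z}
\newcommand\bg{\mathbf g}
\newcommand\fc{\mathfrak c}
\newcommand\bN{\overline N}
\newcommand\hN{\widehat N}
\newcommand\eps{\varepsilon}
\newcommand\pa{\partial}
\newcommand\lra{\longrightarrow}
\newcommand\tH{\mathrm H}
\newcommand\IH{\mathrm{IH}_{\overline m}}
\newcommand\Itau{I\tau^{\overline m}}
\newcommand\Osm{\Omega_{\mathrm{small}}}
\DeclareMathOperator{\LAT}{LAT}
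\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\FP}{FP}

\begin{document}

\title[The Cheeger-M\"uller theorem on manifolds with cusps]{An elementary proof of the Cheeger-M\"uller theorem for Witt representations on manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albin, Rochon and Sher that expresses the renormalized analytic torsion of a manifold with cusps in terms of intersection R-torsion. It applies to unimodular Witt representations and to metrics that are only asymptotically of product type. The microlocal constructions of the original proof are replaced by one estimate for the heat kernel, which follows from finite propagation speed, a perturbation lemma for Hilbert complexes and a reflection. We also show that a multiple of $\log 2$ in the original formula should be deleted.
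\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a closed manifold of odd dimension, the analytic torsion of Ray and Singer \cite{RS} coincides with the Reidemeister torsion, or R-torsion. This was shown by Cheeger \cite{Cheeger} and M\"uller \cite{Muller78} for orthogonal representations and by M\"uller \cite{Muller93} for unimodular ones. Bismut and Zhang \cite{BZ} determined the defect for an arbitrary representation. In \cite{ARS2}, Albin, Rochon and Sher found a counterpart of this theorem on manifolds with cusps, in which the combinatorial invariant is the intersection R-torsion of Dar \cite{Dar}. Our purpose is to prove their theorem using only standard facts about the heat equation.\\

Let $N$ be the interior of a compact manifold $\bN$ of odd dimension $m=v+1\geq 3$, with boundary $Z$ and boundary defining function $x$. Let $F\lra\bN$ be a flat real vector bundle, identified by parallel transport with the pull-back of $F|_Z$ on a collar of $Z$. We consider metrics $g$ on $N$ and $g_F$ on $F$ such that, on the collar,
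\begin{equation}\label{eq:hyp}
 g=\frac{dx^2}{x^2}+x^2g_Z+x^2h,\qquad g_F=g_F|_Z+x^2h_F .
\end{equation}
Here $h$ is a quadratic form in $\frac{dx}x$ and the $x\,dz_i$, where $z_i$ are local coordinates on $Z$, and the coefficients of $h$ and $h_F$ are smooth up to $x=0$. In the language of \cite{ARS2}, $g$ is a cusp metric of product type to order two, as is any even cusp metric. The condition on $g_F$ holds when $g_F$ is even, that is, when it extends smoothly to the double of $\bN$ by reflection. We set $b_q=\dim\tH^q(Z;F)$ and call $F$ \emph{Witt} if $b_{v/2}=0$. We write $\cC Z$ for the cone over $Z$ and $\hN=\bN\cup_Z\cC Z$.

The proof in \cite{ARS2} lets the double of $\bN$ degenerate into two copies of $N$. It rests on the uniform constructions of the resolvent and heat kernel in the memoir \cite{ARS1}, on trace defect formulas in the $b$-calculus, and on polyhomogeneous expansions of the eigenforms with small eigenvalues. We keep the degeneration and use none of these tools.

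The main point is that, where the cusp has width $\rho$, the integrand of analytic torsion is that of a Schr\"odinger operator on the line, up to a positive power of $\rho$. For times much larger than $\rho^2$ this holds because only the harmonic forms on $Z$ survive. For shorter times the cusp is a small perturbation of a cylinder, and the first order effect of the perturbation vanishes because it is odd under a reflection. Both comparisons are made in operator norm and only involve the $C^0$ distance between metrics, so the terms $h$ and $h_F$ in \eqref{eq:hyp} need no separate treatment. A second simplification is that we never compute the small eigenvalues. We write down a finite dimensional subcomplex of the de Rham complex that is close in $L^2$ to the small eigenforms, and this determines their torsion. The result is the following theorem, proved in \S\ref{sec:CM}.

\begin{maintheorem}[Cheeger-M\"uller theorem for manifolds with cusps]\label{thm:main}
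Let $F$ be a flat Witt bundle with unimodular holonomy $\pi_1(\hN)\to\mathrm{GL}(k,\bbR)$, and let $g$ and $g_F$ satisfy \eqref{eq:hyp}. Let $\mu_N$ and $\mu_Z$ be orthonormal bases of $L^2$-harmonic forms on $N$ and $Z$. Regard them as bases of $\IH^*(\hN;F)$ and $\tH^*(Z;F)$, and let $\mu_{\cC Z}$ be the basis of $\IH^*(\cC Z;F)$ formed by the elements of $\mu_Z$ of degree less than $v/2$. Then the logarithm of the analytic torsion is
\begin{equation}\label{eq:main}
 \LAT(N,g,g_F,F)=\log\left(\frac{\Itau(\hN,\mu_N)\,\tau(Z,\mu_Z)^{1/2}}{\Itau(\cC Z,\mu_{\cC Z})}\right)-\fc,
\end{equation}
where
\begin{equation}\label{eq:c}
 \fc=\frac14\sum_{q\neq v/2}(-1)^qb_q\,(2q+1)\sign(2q-v)\log|v-2q| .
\end{equation}
If $Z$ is orientable, then
\begin{equation}\label{eq:csym}
 \fc=\sum_{q\neq v/2}(-1)^q\,\frac{b_q}4\,|m-1-2q|\log|m-1-2q| .
\end{equation}
\end{maintheorem}

\begin{remark}
The formula printed in \cite[Corollary 6.2]{ARS2} is \eqref{eq:main} with the constant \eqref{eq:csym} (orientability is a standing assumption in \cite{ARS1}) and with one more term, $-\frac14\log2\sum_{q>v/2}(-1)^qb_q$. For orientable $Z$ this term equals $-\frac18\chi(Z;F)\log2$, so the printed formula is incorrect when $\chi(Z;F)\ne0$. The term comes from a normalization in the combinatorial part of \cite{ARS2}. In Remark \ref{rem:log2} we locate it and check the correction on the three-sphere.
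\end{remark}

The closest result to that of \cite{ARS2} is due to Vertman \cite{Vertman}, who treats unitary representations and exact product-type cusps. His formula has no additional multiple of $\log 2$ and agrees with Theorem \ref{thm:main}. He computes the torsion of a model cusp from the asymptotics of Bessel functions and extends the gluing formula of Lesch \cite{Lesch} to noncompact manifolds. On hyperbolic manifolds, and for bundle metrics that do not satisfy \eqref{eq:hyp}, there are related theorems of Pfaff \cite{Pfaff} and of M\"uller and Rochon \cite{MR}. Theorem \ref{thm:general} below, which does not require $F$ to be trivial on $Z$, has the same shape as the formula of \cite{MR}.

Several ideas in the proof are borrowed. The degeneration, and the division of the torsion among the cusps, a model operator on the line and the small eigenvalues, come from \cite{ARS1,ARS2}, which follow Hassell \cite{Hassell}. Cutting the time integral at a power of the length of the neck goes back to Douglas and Wojciechowski \cite{DW}. Treating the small eigenforms as a complex is familiar from the Witten deformation \cite{BZ}, and this complex is compared with a Mayer-Vietoris sequence in the work of Puchol, Zhang and Zhu \cite{PZZ} and of Yan \cite{Yan}. Our perturbation lemma is an elementary instance of a principle of Axelsson, Keith and McIntosh \cite{AKM}, that functions of the de Rham operator depend analytically on the metric in the uniform norm.\\

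Section \ref{sec:setup} fixes conventions and describes the degeneration. The heat kernel estimate is proved in \S\ref{sec:heat}, and the determinant of the model operator is computed in \S\ref{sec:model}. In \S\ref{sec:small} we construct the finite dimensional complex that models the small eigenforms. Sections \ref{sec:AT} and \ref{sec:RT} follow the analytic torsion and the R-torsion through the degeneration, and \S\ref{sec:CM} compares the two.

\section{Cusp metrics and torsion}\label{sec:setup}

In this section we collect the definitions and describe the de Rham complex of a warped product. From now on $F\lra\bN$ is a unimodular Witt bundle. It is assumed to extend to $\hN$ only where intersection R-torsion appears. The letters $C$ and $c$ denote positive constants that do not depend on $t$ or on the parameters $r$ and $R$ introduced below.

\subsection{Analytic torsion}
By a \emph{metric} we mean a pair $\bg=(g,g_F)$. Two metrics are \emph{$\eps$-close} if $e^{-\eps}\bg\le\bg'\le e^{\eps}\bg$. On a complete manifold, $D=d+\delta$ and $\Delta=D^2$ are essentially self-adjoint on $F$-valued forms \cite{Chernoff}. We let $K_q(t)$ be the pointwise trace of the kernel of $e^{-t\Delta}$ on $q$-forms, restricted to the diagonal. It is a density, whose size we measure against the Riemannian density. For $K_q$, and for the quantities $k_q,k^0_q,\kappa_q,\Theta_q$ derived from it below, omitting the index denotes the weighted sum, as in $K=\sum_q(-1)^qqK_q$.

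Call a continuous function $\Theta$ on $(0,\infty)$ \emph{admissible} if it converges exponentially as $t\to\infty$ and
\[
 \Theta(t)=\sum_{j=0}^{v/2}c_jt^{j-m/2}+\cO(t^{1/8})\quad\text{as }t\to0 .
\]
Then $\frac1{\Gamma(s)}\int_0^\infty t^s(\Theta(t)-\Theta(\infty))\frac{dt}t$ continues analytically to $s=0$. For any $T>0$, its derivative there is
\begin{equation}\label{eq:Z}
 \cZ[\Theta]=\FP\int_0^T\Theta\,\frac{dt}t-\Theta(\infty)(\gamma+\log T)+\int_T^\infty(\Theta-\Theta(\infty))\,\frac{dt}t .
\end{equation}
Here $\gamma$ is Euler's constant, and the finite part assigns the value $T^{j-m/2}/(j-m/2)$ to the term $t^{j-m/2}$. The logarithm of the analytic torsion is
\[
 \LAT=\tfrac12\cZ[\Theta],
\]
where $\Theta_q=\int K_q$ on a closed manifold, and $\Theta_q$ is the renormalized trace $\FP_{z=0}\int_Nx^zK_q$ on $N$. This is the definition of \cite{ARS2}, with the sum over $q$ taken before the analytic continuation. We check admissibility on $N$ in Corollary \ref{cor:adm}.

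\subsection{R-torsion}
Let $W$ be a finite dimensional cochain complex with a preferred basis $w$, which we declare orthonormal. Its torsion with respect to a basis $\mu$ of its cohomology is given by
\[
 \log\tau(W,\mu)=-\frac12\sum_q(-1)^qq\log{\det}'\Delta_q-\sum_q(-1)^q\log\vol(\mu^q),
\]
where $\vol(\mu^q)$ is the volume spanned by the harmonic representatives. If $P:W\to W'$ is an isomorphism onto another based complex, then
\begin{equation}\label{eq:change}
 \log\tau(W',P\mu)=\log\tau(W,\mu)-\sum_q(-1)^q\log\vol(Pw^q).
\end{equation}
Fix a flat density on the fibers of $F$. It provides preferred bases for the simplicial cochains of a compact manifold $X$ over which $F$ is defined, and so defines the R-torsion $\tau(X,\mu)$. The intersection R-torsion $\Itau$ is obtained in the same way from simplicial intersection cochains of upper middle perversity \cite{Dar}.

If a based complex $W$ comes with a quasi-isomorphism to the de Rham complex of $X$, we set
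\[
 \tau(X;W)=\tau(X,\mu)/\tau(W,\mu),
\]
which does not depend on $\mu$. We use two theorems about torsion.
\begin{itemize}
\item (Milnor \cite[Theorem 3.2]{Milnor}) In a short exact sequence of complexes with compatible bases, the torsion of the middle term is the product of the torsions of the outer terms and of the long exact sequence in cohomology.
\item (M\"uller \cite{Muller93}; see \cite{BZ} for the non-orientable case) If $X$ is closed of odd dimension and $F$ is unimodular, then $\LAT(X)=\log\tau(X,\mu)$ for any metric, where $\mu$ is an orthonormal basis of harmonic forms.
\end{itemize}

\subsection{Warped products}\label{sec:warp}
For a smooth positive function $f$ on $\bbR$, let $\bg_f=(dr^2+f(r)^2g_Z,\;g_F|_Z)$. This is a complete metric on $\bbR\times Z$. On forms of degree $q$ along $Z$, its $L^2$ inner product is that of $\bg_1$ with the weight
\[
 f^{2a_q},\qquad a_q=v/2-q .
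\]
By the Witt condition, the space $\cH$ of harmonic forms on $Z$ is the sum of its parts $\cH_<$ and $\cH_>$ of degree less than and greater than $v/2$. Let $\Pi$ be the projection onto harmonic forms along each slice $\{r\}\times Z$. It is orthogonal and commutes with $d$, hence with $\Delta$.

Let $G=\delta_Z\Delta_Z^{-1}(1-\Pi)$ act along the slices and anticommute with $dr\wedge$. Since $G$ lowers the degree along $Z$ by one,
\begin{equation}\label{eq:G}
 dG+Gd=1-\Pi,\qquad\|G\omega\|\le C\|f\omega\| .
\end{equation}
If $\omega$ has compact support and $\Pi\omega=0$, then $\|\omega\|^2=\langle G\omega,\delta\omega\rangle+\langle Gd\omega,\omega\rangle$, and therefore
\begin{equation}\label{eq:perp}
 \|\omega\|\le C\big(\sup\nolimits_{\operatorname{supp}\omega}f\big)\,\|D\omega\| .
\end{equation}

The range of $\Pi$ is a sum over $\phi\in\mu_Z$. If $\phi$ has degree $q$ and $a=a_q$, the forms $u_0(r)\phi+u_1(r)\,dr\wedge\phi$ make up the de Rham complex of $\bbR$ with values in the trivial line bundle with metric $f^{2a}$. After multiplication by $f^a$, the differential is $A_a=\pa_r-a(\log f)'$ on $L^2(dr)$. The Laplacian acts on $u_0$ and $u_1$ by the \emph{model operators}
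\begin{equation}\label{eq:L}
 L_a=A_a^*A_a=-\pa_r^2+a^2\big((\log f)'\big)^2+a(\log f)''\quad\text{and}\quad L_{-a}=A_aA_a^* .
\end{equation}
Thus the range of $\Pi$ contributes $k_q^0(t,r)\,dr$ to the integral of $K_q(t)$ over $Z$, where
\[
 k^0_q(t,r)=b_q\,e^{-tL_{a_q}}(r,r)+b_{q-1}\,e^{-tL_{-a_{q-1}}}(r,r).
\]
For $f=e^{-r}$ this is independent of $r$ and equals
\[
 \kappa_q(t)=(4\pi t)^{-1/2}\big(b_qe^{-ta_q^2}+b_{q-1}e^{-ta_{q-1}^2}\big),
\]
which decays exponentially because $F$ is Witt.

\subsection{$L^2$-cohomology}\label{sec:L2}
Put $r=-\log x$, so that the collar is $[r_0,\infty)\times Z$ and the metric of $N$ is $\cO(e^{-2r})$-close to $\bg_{e^{-r}}$. Sets such as $\{r\le S\}$ are understood to contain the complement of the collar.

Let $\Omega_{(2)}$ be the complex of smooth forms $\omega$ on $N$ with $\omega,d\omega\in L^2$. Let $\Omega_\cH$, respectively $\Omega_<$, be the complex of smooth forms that agree for large $r$ with an element of $\cH$, respectively $\cH_<$. Modulo compactly supported forms, $\Omega_\cH$ is $\cH$, so by the five lemma it computes $\tH^*(\bN;F)$. The complex $\Omega_<$ agrees with $\Omega_\cH$ in degrees $q\le v/2$, and with the compactly supported forms in degrees $q\ge v/2$. Hence
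\begin{equation}\label{eq:IH}
 \tH^q(\Omega_<)=\begin{cases}\tH^q(\bN;F)&q\le v/2,\\ \tH^q(\bN,Z;F)&q>v/2,\end{cases}
\end{equation}
and this is $\IH^q(\hN;F)$ \cite{GM}. The following lemma gives the usual identification of these groups with harmonic forms \cite{Zucker,HHM}. We recall the proof because we need the homotopy.

\begin{lemma}\label{lem:hodge}
The inclusion $\Omega_<\subset\Omega_{(2)}$ is a homotopy equivalence. Consequently $\ker\Delta_N\cong\tH^*(\Omega_<)$, and the rest of the spectrum of $\Delta_N$ is bounded away from zero.
\end{lemma}

\begin{proof}
On the collar, let $B=G$ on $\ker\Pi$, and for $\phi\in\mu_Z$ let
\[
 B(u_0\phi+u_1dr\wedge\phi)=\begin{cases}\phi\int_{r_0}^ru_1&\phi\in\cH_<,\\[2pt] -\phi\int_r^\infty u_1&\phi\in\cH_>.\end{cases}
\]
After conjugation by $e^{-a_qr}$ these integral operators have kernels bounded by $e^{-|r-r'|}$, so $B$ is bounded on $L^2$. For $\omega\in\Omega_{(2)}$ we have $dB\omega+Bd\omega=\omega-\omega_\infty$, where $\omega_\infty$ is the $\cH_<$ component of the restriction of $\omega$ to $\{r=r_0\}$. Fix a smooth function $\psi$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$, and put $\psi_S(r)=\psi(r-S)$. For $S\ge r_0+1$, define the chain map
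\begin{equation}\label{eq:Psi}
 \Psi_S\omega=\omega-d(\psi_SB\omega)-\psi_SBd\omega=\omega-\psi_S(\omega-\omega_\infty)-d\psi_S\wedge B\omega .
\end{equation}
Then $\Psi_S\omega=\omega_\infty$ for $r\ge S+1$, so $\Psi_S$ maps $\Omega_{(2)}$ to $\Omega_<$. As $\psi_SB$ preserves both complexes, $\Psi_S$ is a homotopy inverse of the inclusion. In particular the $L^2$-cohomology is finite dimensional. It follows that $d$ has closed range, which gives the Hodge isomorphism and the spectral gap \cite[\S\S2--3]{BL}.
\end{proof}

Note from \eqref{eq:Psi} that $\Psi_S\omega\to\omega$ in $L^2$ as $S\to\infty$.

\subsection{Cusp degeneration}\label{sec:MR}
Fix a smooth, even, convex function $\varphi$ with $\varphi(s)=|s|$ for $|s|\ge1$. For large $R$, put
\[
 f_R(r)=e^{\varphi(r-R)-R} .
\]
This function equals $e^{-r}$ for $r\le R-1$ and is symmetric about $r=R$. Let $M_R$ be the double of $\{r\le R\}\subset N$, equipped with the double of $F$. The coordinate $r$ extends to the neck $[r_0,2R-r_0]\times Z$. We give $M_R$ the reflection invariant metric that equals the metric of $N$ for $r\le 3R/4$, equals $\bg_{f_R}$ for $3R/4+1\le r\le R$, and is the convex combination determined by $\psi_{3R/4}$ in between.

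We write $f=e^{-r}$ on $N$ and $f=f_R$ on $M_R$. In both cases $|(\log f)'|\le1$, the higher derivatives of $\log f$ are bounded, and the metric is $\cO(f^2)$-close to $\bg_f$, all uniformly in $R$.

\section{The heat kernel along the cusp}\label{sec:heat}

In this section we show that the heat kernels of $N$ and $M_R$ are governed by the model operators wherever $f$ is small.

\subsection{Perturbation of the metric}
We begin with a lemma that holds for any Hilbert complex.

\begin{lemma}\label{lem:op}
Let $d$ be a closed, densely defined operator on a Hilbert space with $\operatorname{im}d\subset\ker d$. For a self-adjoint operator $\alpha$ with $\|\alpha\|\le1$, let $\Delta_\alpha$ be the Laplacian of $d$ for the inner product $\langle e^\alpha\cdot,\cdot\rangle$. There is a universal constant $C$ such that, for all $t>0$,
\[
 \|e^{-t\Delta_\alpha}-e^{-t\Delta_0}\|\le C\|\alpha\|,\qquad
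 \|e^{-t\Delta_\alpha}+e^{-t\Delta_{-\alpha}}-2e^{-t\Delta_0}\|\le C\|\alpha\|^2 .
\]
\end{lemma}

\begin{proof}
Replacing $d$ by $\sqrt t\,d$, we may take $t=1$. Call a family of operators depending on $u\in[-1,1]$ \emph{tame} if its $j$th derivative is bounded by a universal multiple of $\|\alpha\|^j$ for $j=0,1,2$. By Taylor's formula it suffices to show that $e^{-\Delta_{u\alpha}}$ is tame.

The operator $S=e^{u\alpha/2}$ conjugates $\Delta_{u\alpha}$ to $d_u^*d_u+d_ud_u^*$, where $d_u=SdS^{-1}$ and adjoints refer to the original inner product. Let $\Gamma$ be the orthogonal projection onto the graph of $d$. The graph of $d_u$ is the image of that of $d$ under the diagonal action of $S$. The orthogonal projection onto it is therefore
\[
 S\Gamma(\Gamma S^2\Gamma+1-\Gamma)^{-1}\Gamma S .
\]
This is tame, because the operator being inverted is at least $e^{-1}$. The diagonal blocks of the projection onto the graph of $d_u$ are $(1+d_u^*d_u)^{-1}$ and $1-(1+d_ud_u^*)^{-1}$ \cite{Stone}. By the weak Hodge decomposition their difference is
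\[
 Q_u=(1+d_u^*d_u+d_ud_u^*)^{-1},
\]
so $Q_u$ is tame. Choose $\Phi\in C_c^\infty(\bbR)$ with $\Phi(y)=e^{1-1/y}$ on $(0,1]$. By Duhamel's formula $\|\pa_u^je^{i\xi Q_u}\|\le C(1+|\xi|)^j\|\alpha\|^j$ for $j\le2$, so Fourier inversion shows that $\Phi(Q_u)$ is tame. Hence so is $e^{-\Delta_{u\alpha}}=S^{-1}\Phi(Q_u)S$.
\end{proof}

Say that a metric is \emph{regular at $p$ at scale $\rho$} if there is a chart centered at $p$, modeled on the unit ball and with a flat frame of $F$, in which $\rho^{-2}g$, $g_F$ and their inverses are bounded in every $C^j$ norm. The constants below depend only on these bounds. Regularity at one scale implies regularity at all smaller scales. By \eqref{eq:hyp}, the metrics of $N$ and $M_R$ are uniformly regular at scale $\rho=f(r)$ along the slice $\{r\}\times Z$, using the coordinate $(r'-r)/\rho$ and coordinates on $Z$.

We need three standard facts about complete manifolds of dimension $m$. In the first two, the metric is regular at $p$ at scale $\rho$. We write $\sigma=\min(\rho,\sqrt t)$.
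\begin{itemize}
\item[(H1)] In the chart at scale $\sigma$, the kernel of $e^{-t\Delta}$ with respect to Lebesgue measure is bounded in every $C^j$ norm on the ball of radius $1/2$. In particular $K_q(t,p)\le C\sigma^{-m}$. This follows from $\|(\sigma^2\Delta)^je^{-t\Delta}\|\le C_j$ and interior elliptic estimates.
\item[(H2)] For every $n$ and for $t\le\rho^2$, $t^{m/2}K_q(t,p)$ is a polynomial in $t/\rho^2$ of degree less than $n$ with bounded coefficients, up to an error $\cO((t/\rho^2)^n)$. This is the local heat expansion \cite[Chapter 2]{BGV} for $\rho^{-2}g$, localized by (H3).
\item[(H3)] If two complete manifolds, with their bundles and metrics, agree on the $\ell$-neighborhood of a set $U$, then $\|1_U(e^{-t\Delta}-e^{-t\Delta'})1_U\|\le2e^{-\ell^2/4t}$. This follows from finite propagation speed and $e^{-t\Delta}=(4\pi t)^{-1/2}\int e^{-s^2/4t}\cos(sD)\,ds$ \cite{CGT}.
\end{itemize}

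\begin{lemma}\label{lem:pt}
Fix $\eta\in(0,1)$. All metrics below are complete, and regular at $p$ at scale $\rho$ in a common chart.
\begin{itemize}
\item[(a)] Suppose that the ball of radius $\ell\ge\rho$ about $p$ in $(X,\bg)$ is identified, together with its flat bundle, with an open subset of $(X',\bg')$, and that the metrics are $\eps$-close on it. Then
\[
 |K_q(t,p)-K_q'(t,p)|\le C\sigma^{-m}\big(\eps+e^{-c\ell^2/t}\big)^{1-\eta}.
\]
\item[(b)] Suppose that $\bg^+$ and $\bg^-$ are metrics on $(X,\bg)$ whose $L^2$ inner products are $\langle e^{\pm\alpha}\cdot,\cdot\rangle_{\bg}$. Then
\[
 |K^+_q(t,p)+K^-_q(t,p)-2K_q(t,p)|\le C\sigma^{-m}\|\alpha\|^{2(1-\eta)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\vartheta=\eps+e^{-c\ell^2/t}$ in case (a) and $\vartheta=\|\alpha\|^2$ in case (b). By (H1) we may assume that $\vartheta$ is small. Let $U$ be a ball about $p$ of small fixed radius in the chart at scale $\sigma$, and let $E$ be the kernel on $U\times U$ of the combination of heat operators in question.

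The operator norm of $E$ is $\cO(\vartheta)$. In case (b) this is Lemma \ref{lem:op}. In case (a), a convex combination gives a metric $\bg''$ on $X$ that is $\eps$-close to $\bg$ everywhere and equals $\bg'$ on the ball of radius $\ell/2$. We compare $\bg$ with $\bg''$ by Lemma \ref{lem:op}, and $\bg''$ with $\bg'$ by (H3).

By (H1), $E$ is bounded in every $C^j$ norm. Test it in both variables against a mollifier of width $\beta$ whose moments of orders $1,\dots,n-1$ vanish. This gives
\[
 |E(p,p)|\le C(\vartheta\beta^{-m}+\beta^n).
\]
Take $\beta=\vartheta^{\eta/m}$ and $n\ge m/\eta$, and undo the rescaling.
\end{proof}

These statements also apply with $m=1$ to the model operators, since the line with bundle metric $f^{2a}$ is uniformly regular at scale one.

\subsection{Reduction to the model operator}
On $N$ or $M_R$, let $k_q(t,r)\,dr$ be the integral of $K_q(t)$ over $Z$. The following is our main estimate.

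\begin{proposition}\label{prop:main}
There is $c_0>0$ such that the following hold on $N$ and on $M_R$, uniformly in $R$, whenever $\rho=f(r)$ is small enough.
\begin{itemize}
\item[(a)] For $1\le t\le c_0|\log\rho|$ and every $q$, we have $k_q(t,r)-k^0_q(t,r)=\cO(\rho^{3/4})$.
\item[(b)] For $0<t\le c_0|\log\rho|$, we have
\[
 k(t,r)-k^0(t,r)=\sum_{j=0}^{v/2}c_j(r)t^{j-m/2}+\cO(\rho^{1/4}t^{1/8}),\qquad c_j(r)=\cO(\rho).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Take $\eta=1/24$ and put $Y=\max(1,\rho^2/t)^{m/2}$. The slice has volume $\cO(\rho^v)$, so integration over $Z$ turns the factor $\sigma^{-m}$ of Lemma \ref{lem:pt} into $\rho^{-1}Y$. The first two steps will show that
\begin{equation}\label{eq:crude}
 |k(t,r)-k^0(t,r)|\le C\rho^{3/4}Y\quad\text{for }0<t\le c_0|\log\rho| .
\end{equation}

\emph{Step 1: $\rho^{2-2\eta}\le t\le c_0|\log\rho|$.} Let $\ell=\frac\eta2|\log\rho|$. On the strip $|r'-r|\le\ell$ we have $f\le\rho^{1-\eta/2}$. Choose a smooth positive function $\tilde f\le2\rho^{1-\eta/2}$ on $\bbR$ that equals $f$ on this strip, and mark with a tilde the quantities attached to $\bg_{\tilde f}$. Our metric is $\cO(\rho^{2-\eta})$-close to $\bg_{\tilde f}$ on the strip, and $e^{-c\ell^2/t}\le\rho^2$ if $c_0$ is small. Lemma \ref{lem:pt}(a), in dimension $m$ and in dimension one, gives
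\[
 |k_q-\tilde k_q|+|k_q^0-\tilde k_q^0|\le C\rho^{-1+(2-\eta)(1-\eta)}\le C\rho^{3/4}.
\]
By \eqref{eq:perp} we have $\tilde\Delta\ge c\rho^{\eta-2}$ on $\ker\Pi$, so
\[
 0\le e^{-t\tilde\Delta}(1-\Pi)\le\exp(-c\rho^{-\eta})\,e^{-t\tilde\Delta/2}.
\]
This inequality passes to the diagonal, and (H1) gives $|\tilde k_q-\tilde k^0_q|\le C\rho^{-1}\exp(-c\rho^{-\eta})$. This proves (a), as well as \eqref{eq:crude} in this range.

\emph{Step 2: $t\le\rho^{2-2\eta}$.} Now let $\ell=\rho^{1-2\eta}$, so that $e^{-c\ell^2/t}$ is smaller than any power of $\rho$. Choose a smooth odd function $u$ with $|u|\le2\ell$ and $u(s)=(\log f)'(r)\,s$ for $|s|\le\ell$. Put
\[
 f_\pm(r')=\rho\,e^{\pm u(r'-r)},
\]
and let $k^\pm$ and $k^{\mathrm{cyl}}$ be attached to $\bg_{f_\pm}$ and to the cylindrical metric $\bg_\rho$. By Taylor's formula our metric is $\cO(\ell^2)$-close to $\bg_{f_+}$ on the strip $|r'-r|\le\ell$. The inner products of $\bg_{f_\pm}$ differ from that of $\bg_\rho$ by $e^{\pm\alpha}$, where $\alpha=2a_qu=\cO(\ell)$ on forms of degree $q$ along $Z$. The reflection in the slice $\{r\}\times Z$ exchanges $\bg_{f_+}$ and $\bg_{f_-}$, so $k^+(t,r)=k^-(t,r)$. The two parts of Lemma \ref{lem:pt} therefore give, at $(t,r)$,
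\[
 |k-k^{\mathrm{cyl}}|\le|k-k^+|+\tfrac12|k^++k^--2k^{\mathrm{cyl}}|\le C\rho^{-1}Y\ell^{2(1-\eta)}\le C\rho^{3/4}Y .
\]
On the cylinder, separation of variables and the McKean-Singer formula give
\[
 k^{\mathrm{cyl}}=\frac1{\sqrt{4\pi t}}\sum_q(-1)^q\big(q-(q+1)\big)\Tr e^{-t\rho^{-2}\Delta_{Z,q}}=-\frac{\chi(Z;F)}{\sqrt{4\pi t}} .
\]
By (H2) in dimension one, $k^0$ has the same value up to $\cO(t^{1/2})=\cO(\rho^{3/4})$. This completes the proof of \eqref{eq:crude}.

\emph{Step 3: interpolation with the heat expansion.} Put
\[
 e(y)=y^{m/2}(k-k^0)(\rho^2y,r),\qquad n=v/2+1,\qquad\beta=\rho^{1/(4n)} .
\]
For $y\le1$ we have $e(y)=\cO(\rho^{3/4})$ by \eqref{eq:crude}. By (H2) in dimensions $m$ and one, and because $v/2$ is an integer, we also have
\[
 e(y)=\sum_{j<7n}e_jy^j+\cO(\rho^{-1}y^{7n}),\qquad\text{where }\rho^{-1}y^{7n}=\rho^{3/4}(y/\beta)^{7n}.
\]
The polynomial is thus $\cO(\rho^{3/4})$ on $[0,\beta]$. Its degree is fixed, so $e_j=\cO(\rho^{3/4}\beta^{-j})$. Using the expansion for $y\le\beta$ and the bound on $e$ for $\beta\le y\le1$, we obtain
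\[
 \Big|e(y)-\sum_{j<n}e_jy^j\Big|\le C\rho^{3/4}(y/\beta)^n=C\rho^{1/2}y^{(m+1)/2}\quad\text{for }y\le1 .
\]
Also $e_j=\cO(\rho^{1/2})$ for $j<n$. Together with \eqref{eq:crude} for $y\ge1$, this shows that
\[
 \Big|k-k^0-\sum_{j<n}e_jy^{j-m/2}\Big|\le C\rho^{1/2}\min(1,y^{1/2})\le C\rho^{1/2}y^{1/8}=C\rho^{1/4}t^{1/8}
\]
for all $t=\rho^2y\le c_0|\log\rho|$. This is (b), with $c_j=e_j\rho^{m-2j}$.
\end{proof}

On $N$, Step 1 shows that $k_q(t,r)-\kappa_q(t)=\cO(e^{-3r/4})$ as $r\to\infty$, for each fixed $t$. So the renormalized trace exists, and for any $S\ge r_0$ it equals
\begin{equation}\label{eq:ren}
 \Theta_q^N(t)=\int_{\{r\le S\}}K_q(t)-S\kappa_q(t)+\int_S^\infty\big(k_q(t,r)-\kappa_q(t)\big)\,dr .
\end{equation}

\begin{corollary}\label{cor:adm}
The function $\Theta^N$ is admissible, and $\Theta^N_q(\infty)$ is the dimension of $\ker\Delta_N$ in degree $q$. On $M_R$ we have $\Tr e^{-\Delta}=\cO(R)$.
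\end{corollary}

\begin{proof}
By Proposition \ref{prop:main}(a), $k_q(1,r)$ is uniformly bounded, which gives the last claim. The expansion of $\Theta^N$ at $t=0$ follows from \eqref{eq:ren} with $S$ fixed, (H2) and Proposition \ref{prop:main}(b).

For large $t$ take $S=t/c_0$. The last two terms of \eqref{eq:ren} are then $\cO(e^{-ct})$. Let $K_q(\infty)$ be the trace density of the projection onto harmonic $q$-forms. By the spectral gap,
\[
 0\le K_q(t)-K_q(\infty)\le e^{-c(t-1)}K_q(1),
\]
and the integral of the right side over $\{r\le S\}$ is $\cO(Se^{-ct})$. Finally, by Proposition \ref{prop:main}(a) again,
\[
 \int_{\{r\ge S\}}K_q(\infty)\le\int_S^\infty k_q(c_0r,r)\,dr=\cO(e^{-cS}).\qedhere
\]
\end{proof}

\section{The determinant of the model operator}\label{sec:model}

In this section we compute the contribution of the neck of $M_R$. In the variable $s=r-R$, the operators \eqref{eq:L} for $f=f_R$ are
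\[
 L_a=-\pa_s^2+a^2(\varphi')^2+a\varphi'',\qquad a\ne0 .
\]
They do not depend on $R$, and they equal $-\pa_s^2+a^2$ outside $[-1,1]$. Thus the essential spectrum of $L_a$ is $[a^2,\infty)$. Its kernel is that of $A_a$, which is spanned by $e^{a\varphi}$ if $a<0$ and is trivial if $a>0$. Put
\[
 I_a=\int_\bbR e^{-2|a|\varphi}\,ds,\qquad\theta_a(t)=\int_\bbR\Big(e^{-tL_a}(s,s)-\frac{e^{-ta^2}}{\sqrt{4\pi t}}\Big)\,ds .
\]
By Lemma \ref{lem:pt}(a) with $\eps=0$,
\begin{equation}\label{eq:1Dloc}
 \Big|e^{-tL_a}(s,s)-\frac{e^{-ta^2}}{\sqrt{4\pi t}}\Big|\le C(1+t^{-1/2})e^{-cs^2/t}\quad\text{for }|s|\ge2 .
\end{equation}
With (H2), this gives $\theta_a(t)=\cO(t^{1/2})$ as $t\to0$. As $t\to\infty$, we use \eqref{eq:1Dloc} for $|s|\ge t$ and the spectral gap for $|s|\le t$, as in Corollary \ref{cor:adm}. We find that $\theta_a(t)$ converges exponentially to $\dim\ker L_a$. So $\theta_a$ is admissible. The next lemma is the analogue of the determinant computed for $\varphi=\log\cosh$ in \cite[\S2.2]{ARS2}.

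\begin{lemma}\label{lem:det}
We have $\cZ[\theta_a]=-\log I_a-\sign(a)\log(2|a|)$.
\end{lemma}

\begin{proof}
For $z\ge0$ let $\nu=\sqrt{a^2+z}$. Let $u$ be the solution of $(L_a+z)u=0$ that equals $e^{\nu s}$ for $s\le-1$, and define $J_a(z)$ by $u=J_a(z)e^{\nu s}+\cO(e^{-\nu s})$ as $s\to\infty$. The formula of Jost and Pais \cite{JP} states that
\begin{equation}\label{eq:JP}
 \log J_a(z)=-\int_0^\infty e^{-tz}\theta_a(t)\,\frac{dt}t\quad\text{for }z>0 .
\end{equation}
To check it, note that both sides tend to zero as $z\to\infty$. Let $\tilde u$ be the solution equal to $e^{-\nu s}$ for $s\ge1$. The Green function of $L_a+z$ on the diagonal is $u\tilde u/(2\nu J_a)$, so the derivative of the right side is $\int(u\tilde u/J_a-1)\,ds/(2\nu)$. With a dot denoting $\pa_z$, we have $u\tilde u=(\dot u'\tilde u-\dot u\tilde u')'$, and hence $\int_{-S}^Su\tilde u\,ds=2\nu\dot J_a+2SJ_a+o(1)$. That derivative is therefore $\dot J_a/J_a$, as required.

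Since $\int_1^\infty e^{-tz}\frac{dt}t=-\gamma-\log z+\cO(z)$, formulas \eqref{eq:Z} and \eqref{eq:JP} give
\[
 \cZ[\theta_a]=-\lim_{z\to0}\log\big(z^{-\dim\ker L_a}J_a(z)\big).
\]
Let $a>0$. At $z=0$ we have $u=2ae^{a\varphi}\int_{-\infty}^se^{-2a\varphi}$, so $J_a(0)=2aI_a$. Next, $A_au$ solves the equation for $L_{-a}$. It equals $(\nu+a)e^{\nu s}$ for $s\le-1$, and has leading term $(\nu-a)J_ae^{\nu s}$ as $s\to\infty$. Hence
\[
 \frac{J_{-a}(z)}z=\frac{\nu-a}{\nu+a}\,\frac{J_a(z)}z=\frac{J_a(z)}{(\nu+a)^2}\lra\frac{I_a}{2a}\quad\text{as }z\to0 .\qedhere
\]
\end{proof}

For $f=f_R$, set
\[
 \theta=\int_\bbR(k^0-\kappa)\,dr=\sum_{q\ne v/2}(-1)^qb_q\big(q\theta_{a_q}-(q+1)\theta_{-a_q}\big),
\]
and, for $q\neq v/2$,
\[
 V_q=\int_\bbR f_R^{-2|a_q|}\,dr=e^{2|a_q|R}I_{a_q}.
\]
We have $\kappa=-\sum(-1)^qb_q(4\pi t)^{-1/2}e^{-ta_q^2}$ and $\Gamma(-\frac12)=-\sqrt{4\pi}$, so $\cZ[\kappa]=\sum(-1)^qb_q|a_q|$. Together with Lemma \ref{lem:det}, this gives
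\begin{equation}\label{eq:neck}
 \tfrac12\cZ[2R\kappa+\theta]=\frac12\sum_{q\ne v/2}(-1)^qb_q\log V_q+2\fc ,
\end{equation}
with $\fc$ as in \eqref{eq:c}.

\section{Cusp degeneration and the small eigenforms}\label{sec:small}

We now construct explicit finite dimensional models for the de Rham complexes of $\bN$ and $M_R$, and compare the second with the small eigenforms. Throughout, $\Psi=\Psi_{R/2}$ is the map \eqref{eq:Psi}.

\subsection{Finite dimensional models}
Let $W_{(2)}\subset\Omega_<$ be the complex with zero differential and basis $\{\Psi\omega:\omega\in\mu_N\}$. For each $\phi\in\mu_Z\cap\cH_>$, use Lemma \ref{lem:hodge} to write
\[
 d(\psi_{r_0}\phi)=\omega_\phi+d\beta_\phi,\qquad\omega_\phi\in\ker\Delta_N,\quad\beta_\phi\in\Omega_{(2)},
\]
and put $E\phi=\psi_{r_0}\phi-\Psi\beta_\phi$. Since $\beta_\phi$ has degree greater than $v/2$, we have $E\phi=\phi$ for $r\ge R/2+1$. Both $d(\psi_{r_0}\phi)$ and its image under $B$ vanish for $r\ge r_0+1$. So $\Psi$ fixes $d(\psi_{r_0}\phi)$, and $dE\phi=\Psi\omega_\phi$.

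The forms $\Psi\omega$ and $E\phi$ are therefore the basis of a subcomplex $W_N\subset\Omega_\cH$. Apply the five lemma to the inclusion of $0\to W_{(2)}\to W_N\to\cH_>\to0$ in
\begin{equation}\label{eq:ses}
 0\lra\Omega_<\lra\Omega_\cH\lra\cH_>\lra0 .
\end{equation}
It shows that $W_N$ computes $\tH^*(\bN;F)$. By Milnor's formula, $\tau(W_N,\mu)$ is the torsion of the long exact sequence of \eqref{eq:ses} in the bases given by $\mu_N$, $\mu$ and $\mu_Z$. In particular $\tau(\bN;W_N)$ does not depend on $R$.

To pass to $M_R$, fix an even cutoff function $\xi_0$ with values in $[0,1]$ that is supported in $[-\frac18,\frac18]$ and equals one near zero. Put $\xi(r)=\xi_0((r-R)/R)$. For $q<v/2$, let $\lambda_q(r)$ be the function that increases from $0$ to $1$ with derivative proportional to $\xi f_R^{-2a_q}$. Let $W_M$ be the span of the following smooth forms on $M_R$, where $q$ is the degree of $\omega$ or $\phi$.
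\begin{enumerate}
\item[(i)] For $\omega\in\mu_N$, the form $\Psi\omega-\lambda_q\omega_\infty$, extended by zero past $r=9R/8$, and also its mirror image. The second term is absent when $q\ge v/2$.
\item[(ii)] For $\phi\in\mu_Z\cap\cH_>$, the reflection invariant form that equals $E\phi$ for $r\le R$.
\item[(iii)] For $\phi\in\mu_Z\cap\cH_<$, the form $d\lambda_q\wedge\phi$.
\end{enumerate}
The differential maps forms of type (ii) into the span of type (i), and forms of type (i) into the span of type (iii). So $W_M$ is a subcomplex. We denote this list of forms by $w$. It has $n_0=2\dim\ker\Delta_N+\dim\cH$ elements, and the next proposition shows that it is a basis of $W_M$ for large $R$.

\subsection{The projection onto small eigenforms}

\begin{proposition}\label{prop:small}
For large $R$, the Laplacian of $M_R$ has $n_0$ eigenvalues that are $\cO(R^{-2})$, and all its other eigenvalues are at least $c$. Let $\Osm$ be the span of the first $n_0$ eigenforms, and $P$ the orthogonal projection onto it. Then $P:W_M\to\Osm$ is an isomorphism of complexes, and
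\begin{equation}\label{eq:vol}
 \sum_q(-1)^q\log\vol(Pw^q)=\frac12\sum_{q\ne v/2}(-1)^qb_q\log V_q+o(1)\quad\text{as }R\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
By \S\ref{sec:model}, the $L^2$-harmonic forms of $\bg_{f_R}$ in the range of $\Pi$ are spanned by
\begin{equation}\label{eq:neckstates}
 \phi\quad(\phi\in\mu_Z\cap\cH_>),\qquad f_R^{-2a_q}dr\wedge\phi\quad(\phi\in\mu_Z\cap\cH_<).
\end{equation}
These forms are orthogonal and have norm $V_q^{1/2}$, where $q=\deg\phi$.

We first show that at most $n_0$ eigenvalues lie below some $c>0$. The positive eigenvalues are the min-max values of $\|d\omega\|^2/\operatorname{dist}(\omega,\ker d)^2$, each counted twice. A bounded change of metric therefore changes them by bounded factors (cf.\ \cite{Dodziuk}), and by Lemma \ref{lem:hodge} it does not change $n_0$. So for this step we may assume that the metric of $N$ is exactly $\bg_{e^{-r}}$ for large $r$.

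Choose functions of $r$ with $\chi_1^2+\chi_2^2+\chi_3^2=1$ and $\chi_i'=\cO(1/R)$. We take $\chi_1$ supported in $\{r\le R/2\}$, $\chi_3$ its mirror image, and $\chi_2$ supported in $[R/4,7R/4]$. Then
\[
 \sum_i\|D(\chi_i\omega)\|^2=\|D\omega\|^2+\cO(R^{-2})\|\omega\|^2 .
\]
Suppose that $\chi_1\omega$ and $\chi_3\omega$ are orthogonal to the harmonic forms on the two copies of $N$, and that $\chi_2\omega$ is orthogonal to the forms \eqref{eq:neckstates}. These are $n_0$ linear conditions on $\omega$. Under them, $\|D(\chi_i\omega)\|\ge c\|\chi_i\omega\|$ for each $i$. For $i=1,3$ this is Lemma \ref{lem:hodge}, and for $i=2$ it follows from \eqref{eq:perp} and the spectral gap of the operators $L_a$. Hence $\|D\omega\|\ge c\|\omega\|$ for large $R$, and the claim follows by min-max.

Now return to the given metric, and normalize the list $w$. Leave the forms (i) unchanged, divide the forms (ii) by $V_q^{1/2}$, and multiply the forms (iii) by $V_q^{1/2}$. Up to errors that tend to zero in $L^2$, the resulting forms are
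\[
 \chi_1\omega\text{ and its mirror image},\qquad V_q^{-1/2}\xi\phi,\qquad V_q^{-1/2}\xi f_R^{-2a_q}dr\wedge\phi .
\]
For (i), this holds because $\Psi\omega\to\omega$ and because $\omega_\infty\in\cH_<$ has exponentially small norm on $[R/2,3R/2]\times Z$. For (ii) and (iii), it holds because $\Psi\beta_\phi$ is bounded in $L^2$ and $\int_{\{\xi\ne1\}}f_R^{-2|a_q|}dr=o(V_q)$.

The $n_0$ displayed forms are asymptotically orthonormal. Each is a harmonic form times a cutoff function with derivative $\cO(1/R)$, so its image under $D$ has norm $\cO(1/R)$. Hence there are $n_0$ eigenvalues of size $\cO(R^{-2})$. By the gap, $1-P$ maps each displayed form to a form of norm $\cO(1/R)$. Thus $P$ takes the normalized list to an asymptotically orthonormal basis of $\Osm$. This gives \eqref{eq:vol}, since the forms (iii) have degree $q+1$. Finally, $P$ commutes with $d$.
\end{proof}

As $P$ induces the identity in cohomology, $W_M$ computes $\tH^*(M_R;F)$.

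\section{The limit of the analytic torsion}\label{sec:AT}

We can now combine the last three sections. Let $\mu_R$ be an orthonormal basis of harmonic forms on $M_R$.

\begin{theorem}\label{thm:AT}
As $R\to\infty$,
\[
 \LAT(M_R)-\log\tau(W_M,\mu_R)\lra2\LAT(N)+2\fc .
\]
\end{theorem}

\begin{proof}
Superscripts $R$ and $N$ refer to $M_R$ and $N$, and $k^0$ is attached to $f_R$. Put $\Xi=2\Theta^N+2R\kappa+\theta$ and $T=\sqrt R$. By reflection symmetry and \eqref{eq:ren} with $S=R/2$,
\begin{multline*}
 \tfrac12(\Theta^R-\Xi)=\int_{\{r\le R/2\}}(K^R-K^N)+\int_{R/2}^R(k^R-k^0)\,dr\\
 -\int_{R/2}^\infty(k^N-\kappa)\,dr-\int_{-\infty}^{R/2}(k^0-\kappa)\,dr .
\end{multline*}
Let $t\le T$. The two manifolds agree on $\{r\le3R/4\}$, and $N$ has finite volume. By Lemma \ref{lem:pt}(a) with $\eps=0$, the first term is $\cO\big((e^{mR/2}+t^{-m/2})e^{-cR^2/t}\big)$. By \eqref{eq:1Dloc}, so is the last. In the two middle terms $f\le e^{-R/2}$, so Proposition \ref{prop:main}(b) applies for all $t\le T$. Their contribution to $\FP\int_0^T(\cdot)\frac{dt}t$ is $\cO(RT^{1/8}e^{-R/8})$. Hence
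\begin{equation}\label{eq:short}
 \FP\int_0^T(\Theta^R-\Xi)\,\frac{dt}t\lra0 .
\end{equation}

For $t\ge T$ we have $\Xi(t)-\Xi(\infty)=\cO(Re^{-ct})$. Counting the elements of $w$ by degree shows that
\[
 \Xi(\infty)=\sum_q(-1)^qq\dim\Osm^q .
\]
By Proposition \ref{prop:small} and Corollary \ref{cor:adm}, the eigenvalues that are not small contribute at most $Ce^{-c(t-1)}\Tr e^{-\Delta}=\cO(Re^{-ct})$ to $\Theta^R(t)$. A positive small eigenvalue $\lambda$ satisfies $\lambda T\to0$, so
\[
 \int_T^\infty e^{-t\lambda}\,\frac{dt}t=-(\gamma+\log T)-\log\lambda+o(1).
\]
Give $\Osm$ an orthonormal basis. Inserting these facts and \eqref{eq:short} into \eqref{eq:Z}, we find
\[
 \LAT(M_R)=\tfrac12\cZ[\Xi]+\log\tau(\Osm,\mu_R)+o(1).
\]
By \eqref{eq:neck},
\[
 \tfrac12\cZ[\Xi]=2\LAT(N)+2\fc+\tfrac12\sum(-1)^qb_q\log V_q .
\]
By \eqref{eq:change} and \eqref{eq:vol},
\[
 \log\tau(\Osm,\mu_R)=\log\tau(W_M,\mu_R)-\tfrac12\sum(-1)^qb_q\log V_q+o(1).
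\]
The terms involving $V_q$ cancel, and the theorem follows.
\end{proof}

\section{Cusp degeneration and R-torsion}\label{sec:RT}

The combinatorial side consists of two applications of Milnor's formula. Each compares a Mayer-Vietoris sequence with a sequence of finite dimensional models that has the same long exact sequence in cohomology. The torsion of the long exact sequence then cancels and never has to be computed.

\begin{theorem}\label{thm:RT}
For large $R$,
\begin{equation}\label{eq:RT1}
 \tau(M_R;W_M)\,\tau(Z,\mu_Z)=\tau(\bN;W_N)^2 .
\end{equation}
If $F$ is a flat bundle on $\hN$, then also
\begin{equation}\label{eq:RT2}
 \Itau(\hN,\mu_N)\,\tau(Z,\mu_Z)=\tau(\bN;W_N)\,\Itau(\cC Z,\mu_{\cC Z}).
\end{equation}
\end{theorem}

\begin{proof}
Cut $M_R$ along $\{r=5R/4\}\cong Z$ into $X_1=\{r\le5R/4\}$ and the remaining piece $X_2$. Both are copies of $\bN$. On $X_2$ we use the mirror image $W_2$ of $W_N$. On $X_1$ we use the direct sum $W_1$ of $W_N$ and the complex with basis
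\[
 \lambda_q\phi,\quad d\lambda_q\wedge\phi\qquad(\phi\in\mu_Z\cap\cH_<,\ q=\deg\phi).
\]
The latter complex is acyclic with torsion one, so $\tau(X_i;W_i)=\tau(\bN;W_N)$ for $i=1,2$. Near the cut, all these forms are elements of $\cH$. Taking the difference of their restrictions gives a sequence
\[
 0\lra W_M\lra W_1\oplus W_2\lra\cH\lra0 .
\]
The basis $w$ is mapped to the elements
\[
 (\Psi\omega-\lambda_q\omega_\infty,0),\quad(\lambda_q\omega_\infty,\Psi\omega),\quad(E\phi,E\phi),\quad(d\lambda_q\wedge\phi,0),
\]
and $\mu_Z$ lifts to the elements $(\lambda_q\phi,0)$ and $(E\phi,0)$. Together these differ from the basis of $W_1\oplus W_2$ by a unipotent matrix. So the sequence is exact and its bases are compatible. Integration over simplices maps it, by quasi-isomorphisms, to the Mayer-Vietoris sequence of simplicial cochains for $M_R=X_1\cup_ZX_2$. Dividing Milnor's formula for one sequence by that for the other gives \eqref{eq:RT1}.

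Now triangulate $\hN$ with $\bN$ and $\cC Z$ as subcomplexes. Allowability only constrains the simplices that meet the singular set. Hence a chain on $\hN$ is an intersection chain exactly when its part outside $\bN$ is one. We thus have a short exact sequence of cochain complexes with coefficients in $F$ and compatible bases,
\[
 0\lra IC^*(\hN)\lra C^*(\bN)\oplus IC^*(\cC Z)\lra C^*(Z)\lra0 .
\]
We compare it with
\[
 0\lra W_{(2)}\lra W_N\oplus\cH_<\lra\cH\lra0 .
\]
Here the first map is $\Psi\omega\mapsto(\Psi\omega,\omega_\infty)$. The second takes the value of a form for large $r$ and subtracts the $\cH_<$ entry. The bases are again compatible.

Recall \eqref{eq:IH}, and that $\IH^q(\cC Z;F)$ is $\tH^q(Z;F)$ for $q\le v/2$ and zero otherwise. In degrees $q\le v/2$, both long exact sequences break into the pieces
\[
 0\lra\tH^q(\bN;F)\lra\tH^q(\bN;F)\oplus\tH^q(Z;F)\lra\tH^q(Z;F)\lra0 .
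\]
In degrees $q>v/2$, both are the sequence of the pair $(\bN,Z)$. The complexes $W_{(2)}$, $\cH_<$ and $\cH$ have zero differential, and their bases represent $\mu_N$, $\mu_{\cC Z}$ and $\mu_Z$. Dividing the two instances of Milnor's formula therefore gives \eqref{eq:RT2}.
\end{proof}

\section{The Cheeger-M\"uller theorem on manifolds with cusps}\label{sec:CM}

It remains to apply the Cheeger-M\"uller theorem on the closed manifold $M_R$. We first obtain a statement in which the holonomy of $F$ on $Z$ may be nontrivial.

\begin{theorem}\label{thm:general}
Let $F\lra\bN$ be a flat Witt bundle with unimodular holonomy, and let $g$ and $g_F$ satisfy \eqref{eq:hyp}. Then
\[
 \LAT(N,g,g_F,F)=\log\tau(\bN;W_N)-\tfrac12\log\tau(Z,\mu_Z)-\fc .
\]
\end{theorem}

\begin{proof}
The flat density of $F$ extends to the double, so M\"uller's theorem gives $\LAT(M_R)=\log\tau(M_R,\mu_R)$. The left side in Theorem \ref{thm:AT} is therefore $\log\tau(M_R;W_M)$. By \eqref{eq:RT1} this equals $2\log\tau(\bN;W_N)-\log\tau(Z,\mu_Z)$, which does not depend on $R$.
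\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Substituting \eqref{eq:RT2} into Theorem \ref{thm:general} gives \eqref{eq:main}. Since $F$ extends over the cone, it is trivial on $Z$. If $Z$ is orientable, it follows that $b_q=b_{v-q}$. Write
\[
 (2q+1)\sign(2q-v)=|v-2q|+(v+1)\sign(2q-v).
\]
As $v$ is even, the contributions of the second term to \eqref{eq:c} cancel under $q\mapsto v-q$. This leaves \eqref{eq:csym}.
\end{proof}

\begin{remark}\label{rem:log2}
The additional term in \cite{ARS2} enters through the power of $\sqrt2$ in Theorem 5.4 of that paper. Its proof uses the basis $(\phi,\pm\phi)/\sqrt2$ of $\tH^q(Z\sqcup Z;F)$ for $q>v/2$, and records a factor $\sqrt2$ for each diagonal vector. The difference map $\beta_q$ used there sends $(\phi,-\phi)/\sqrt2$ to $\sqrt2\,\phi$, but it is then treated as the identity. The omitted factors cancel the recorded ones.

This can be checked without any analysis. Let $\bN$ be the three-ball and $F=\bbR$. Let $V$ be the volume of $N$ and $A$ the area of $Z=S^2$. In integral bases of cohomology all the torsions equal one, so in orthonormal bases
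\[
 \Itau(\hN)=V,\qquad\Itau(\cC Z)=A^{1/2},\qquad\tau(Z)=1 .
\]
The double is $S^3$. The basis of its cohomology chosen in \cite{ARS2} consists of $(2V)^{-1/2}$ and $(2V)^{1/2}$ times the integral generators in degrees $0$ and $3$, so its torsion is $2V$. The two determinants $|\det(j_0)_\perp|$ and $|\det(j_2)_\perp|$ of \cite[Theorem 5.4]{ARS2} both equal $(2A/V)^{1/2}$. That theorem then reads
\[
 2V=\frac{V^2}A\cdot\frac{2A}V\cdot\frac1{\sqrt2},
\]
which holds only once the last factor is removed. On the other hand, inserting the value $2V$ into the analytic formula \cite[Theorem 4.1]{ARS2} gives $\LAT(N)=\log(VA^{-1/2})-\log2$, in agreement with Theorem \ref{thm:main}.
\end{remark}

\end{document}
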